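\documentclass[a4paper]{amsart}
\usepackage{amsthm,enumerate,amssymb,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rsl}{\mathfrak{sl}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
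\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Multilinear Polynomials and Zariski Density]{Values of Multilinear Polynomials,\\ Harmonic Matrices and Zariski Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density version of the L'vov--Kaplansky conjecture asserts that the values of a multilinear polynomial on $d\times d$ matrices are Zariski dense in their linear span. We prove it for $d=4$, for polynomials of arbitrary degree over any infinite field of characteristic not $2$. It then follows in every size $d\ge 4$ for all multilinear polynomials having a nonscalar value on $4\times4$ matrices. The main step rules out an exceptional case left by Kanel-Belov, Malev and Rowen, in which all values have eigenvalues $\pm\alpha,\pm\beta$. The obstruction is a congruence modulo $16$ for characters of $\SL_4$.
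\end{abstract}

\maketitle

\section{Introduction}

Bre\v sar and Klep \cite{BK} determined the linear span of the values of a noncommutative polynomial $f$ on $M_d(\FF)$. In characteristic $0$ it is $0$, the scalar matrices, the trace zero matrices or the whole algebra. By their tracial Nullstellensatz, the trace vanishes on all values precisely when $f$ is a sum of commutators and an identity. This accounts for the \emph{linear} equations satisfied by the values. Here we ask about equations of higher degree.

For general polynomials these do occur. For multilinear ones they are expected not to, since the L'vov--Kaplansky conjecture predicts that the image is then a vector space; see the surveys \cite{KMRY,BM}. The absence of nonlinear equations is the \emph{density version} of the conjecture, studied by \v Spenko \cite{Spe}: {\em Is the image of a multilinear polynomial Zariski dense in its span?}

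Vitas \cite{Vit} recently proved the L'vov--Kaplansky conjecture for complex matrices whose size is large compared with the degree of $f$. Much less is known when the size is fixed and the degree is arbitrary. Kanel-Belov, Malev and Rowen settled the case $d=2$ over quadratically closed fields \cite{KMR1} and listed the possible images for $d=3$ \cite{KMR2}. For $d=4$ they showed that a multilinear polynomial with a nonscalar value has an image of dimension at least $14$, and that in the case of equality all values have eigenvalues of the form $\pm\alpha,\pm\beta$ \cite{KMR3}. Their theorem leaves two ways for density to fail: this exceptional variety, and a nonlinear hypersurface in $M_4(\FF)$.

We exclude both. Let $\FF$ be an infinite field with $\Char(\FF)\ne2$ and let $f$ be a multilinear polynomial of any degree. Our main result, Theorem \ref{Tmain}, says that
\begin{enumerate}[\rm (a)]
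\item $f(M_4(\FF))$ is Zariski dense in its linear span;
\item if $f$ has a nonscalar value on $M_4(\FF)$, then $f(M_d(\FF))$ is Zariski dense in $\rsl_d(\FF)$ or in $M_d(\FF)$ for every $d\ge4$.
\end{enumerate}
The same holds for central simple algebras. Thus, for multilinear polynomials on algebras of degree $4$, the four classes of \cite{BK} describe the closure of the image as well as its span (Corollary \ref{Cclasses}).

The heart of the paper is Theorem \ref{Tharm}, which disposes of the exceptional variety. A trace zero matrix with eigenvalues $\pm\alpha,\pm\beta$ acts on $\bigwedge^2\FF^4$ with rank at most $4$. A polynomial with only such values therefore gives a module of rank $2$ over a polynomial ring, with an action of $\SL_4$. We compute the trace of an involution on a free resolution of this module, once from its fibres and once from the characters of $\SL_4$. The two computations disagree modulo $16$. The remaining hypersurfaces are excluded in Section \ref{sec4} by elementary arguments.

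We should be clear about what is not proved. We obtain density and not surjectivity, so the L'vov--Kaplansky conjecture itself remains open for $d=4$. We do not treat $d=3$, and for $d\ge5$ we say nothing about the identities and central polynomials of $M_4(\FF)$.

\section{Values on Homogeneous Matrices}\label{sec2}

Until Theorem \ref{Tmain}, $\FF$ is an algebraically closed field with $\Char(\FF)\ne2$, and $i\in\FF$ is a square root of $-1$. We put $\A=M_4(\FF)$ and let $f=f(X_1,\ldots,X_n)$ be a multilinear polynomial. A bar denotes Zariski closure. The set $f(\A)$ is closed under scalar multiplication and conjugation. We shall also use the identity on which \cite{BK} is based,
\begin{equation}\label{eder}
[a,f(x_1,\ldots,x_n)]=\sum_{j=1}^n f(x_1,\ldots,[a,x_j],\ldots,x_n).
\end{equation}

For $a\in\A$ let $t(a)=\frac14\tr(a)$ and $a^\circ=a-t(a)1$. Let $c_k(a)$ be the $k$th elementary symmetric function of the eigenvalues of $a^\circ$, and set
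$$
\pi=(t,c_2,c_3,c_4):\A\to\FF^4.
$$
We denote the coordinates on $\FF^4$ by $t,c_2,c_3,c_4$ as well.

\begin{definition}
A matrix $a\in\A$ is {\em harmonic} if $c_3(a)=0$, that is, if the eigenvalues of $a^\circ$ are of the form $\alpha,-\alpha,\beta,-\beta$.
\end{definition}

\subsection{Cells}
Evaluation on matrices that are homogeneous for a cyclic grading is a familiar device, see \cite{KMR3,GM}. We need two such gradings.

Let $v_0,\ldots,v_3$ be the standard basis of $V=\FF^4$, indexed modulo $4$. Define $u,w,z\in\A$ by
$$
uv_j=i^jv_j,\qquad wv_j=v_{j+1},\qquad z=u^2=\diag(1,-1,1,-1).
$$
If $\D$ is the space of diagonal matrices, then the eigenspaces of conjugation by $u$ are $\D$, $\D w$, $\D w^2$ and $\D w^3$. Let $V_\pm$ be the eigenspaces of $z$ in $V$. Then
\begin{equation}\label{edec}
\A=\FF1\oplus\FF z\oplus\cS\oplus\cN,
\end{equation}
where $\cS=\rsl(V_+)\oplus\rsl(V_-)$ and $\cN$ consists of the matrices anticommuting with $z$. Note that $u,u^3\in\cS$, $\D w^2\subseteq\cS$ and $w\in\cN$.

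\begin{definition}
Let $g\in\{u,z\}$. A {\em $g$-cell} is a product $\cP=\cP_1\times\cdots\times\cP_n\subseteq\A^n$ in which each $\cP_j$ is an eigenspace of conjugation by $g$. The {\em distance} between two $g$-cells is the number of factors in which they differ.
\end{definition}

The set $f(\cP)$ lies in a single eigenspace, whose eigenvalue is the product of those of the $\cP_j$. A $u$-cell for which this eigenspace is $\D$ will be called {\em diagonal}.

We use two bases of $\A$. The first is $\B=\{u^jw^k\mid 0\le j,k\le3\}$. The second, $\E$, consists of the sixteen Kronecker products of pairs of the matrices
$$
\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad
\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\begin{bmatrix}0&-i\\i&0\end{bmatrix}.
$$
Modulo scalars, $\B$ and $\E$ are abelian groups, isomorphic to $(\ZZ/4)^2$ and $(\ZZ/2)^4$ respectively. Both contain $z$. Every element of $\E\setminus\{1\}$ has square $1$ and trace $0$, and so is similar to $z$.

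\begin{lemma}\label{Lbasis}
Let $\cP$ be a $u$-cell or a $z$-cell. Then $\Span f(\cP)$ is spanned by elements of $\B$, and each element of $\B\cap\Span f(\cP)$ is the value of $f$ at a tuple in $\cP$ whose entries are multiples of elements of $\B$. For a $z$-cell the same holds with $\E$ in place of $\B$.
\end{lemma}

\begin{proof}
Each factor of $\cP$ is spanned by basis elements, so $\Span f(\cP)$ is spanned by the values at tuples of basis elements. At such a tuple all monomials of $f$ are multiples of one and the same basis element. The lemma follows.
\end{proof}

\begin{lemma}\label{Lprop}
Let $\cP$ be a $z$-cell.
\begin{enumerate}[\rm (1)]
\item If $f(\cP)$ contains a nonzero element of $\cS$, then $u\in f(\cP)$.
\item If $f(\cP)$ contains a nonzero element of $\cN$, then $\Span f(\cP)=\cN$ and $w\in f(\cP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cell $\cP$, and hence $\Span f(\cP)$, is invariant under conjugation by $\GL(V_+)\times\GL(V_-)$ and by $w$. Each of $\cS$ and $\cN$ is a sum of two nonisomorphic irreducible modules for $\GL(V_+)\times\GL(V_-)$, and $w$ interchanges the summands. So $\Span f(\cP)$ contains $\cS$ in case (1) and equals $\cN$ in case (2). Now apply Lemma \ref{Lbasis}.
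\end{proof}

\begin{lemma}\label{Lplane}
Let $\cP$ be a $z$-cell with $f(\cP)\subseteq\cN$ or a $u$-cell with $f(\cP)\subseteq\D w^2$. If $f(\cP)\ne0$, then $\ov{\pi(f(\cP))}=\{t=c_3=0\}$.
\end{lemma}

\begin{proof}
Every element of $f(\cP)$ is similar to its negative, so $t$ and $c_3$ vanish on it. We claim that $f(\cP)$ contains a matrix similar to $u$ and a matrix similar to $z$. In the first case Lemmas \ref{Lbasis} and \ref{Lprop} provide $w$ and an element of $\E\cap\cN$. In the second case $\Span f(\cP)$ is invariant under conjugation by $w$ and by invertible diagonal matrices, so it equals $\D w^2$. Lemma \ref{Lbasis} then provides $uw^2$ and $w^2$.

At $u$ and $z$ the pair $(c_2,c_4)$ equals $(0,-1)$ and $(-2,1)$. Taking scalar multiples, we see that the irreducible set $\ov{\pi(f(\cP))}$ contains the two curves $c_2=0$ and $c_2^2=4c_4$ of the plane $\{t=c_3=0\}$. It is therefore the whole plane.
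\end{proof}

\begin{lemma}\label{Ldet}
Let $\cP$ be a diagonal $u$-cell with $f(\cP)\not\subseteq\FF1$. Then
$$
\bigl(t(a),c_2(a),c_3(a),\gamma\bigr)\in\ov{\pi(f(\A))}\quad\text{for all $a\in\ov{f(\cP)}$ and $\gamma\in\FF$.}
$$
\end{lemma}

\begin{proof}
By Lemma \ref{Lbasis} there is a tuple $x\in\cP$ of multiples of elements of $\B$ with $f(x)=u^k\ne1$. Since $[w,u^k]\ne0$, identity \eqref{eder} gives an index $j$ such that the map
$$
b:\cP\to\D w,\qquad b(y)=f(y_1,\ldots,[w,y_j],\ldots,y_n),
$$
is nonzero at $x$. Being a nonzero multiple of an element of $\B$, the matrix $b(x)$ is invertible. Hence $b(y)$ is invertible for all $y$ in a dense subset of $\cP$.

For such $y$ and $s\in\FF$ we have $f(y)+sb(y)\in f(\A)$, by linearity in $X_j$. As $f(y)$ is diagonal and $b(y)\in\D w$, the characteristic polynomial of this matrix is that of $f(y)$ plus the constant $s^4\det b(y)$. Thus $c_4$ takes every value while $t,c_2,c_3$ stay fixed. It remains to pass to the closure.
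\end{proof}

\subsection{Images of small dimension}

\begin{lemma}\label{Lsmall}
Let $\Phi:\FF^r\to\FF^m$ be a polynomial map of degree at most one in each variable. Let $L$ be the span of its values and let $C$ be the closure of the set of their scalar multiples. If $\dim L\le3$, then $C=L$. If $\dim L=4$, then $C$ is $L$ or an irreducible quadric cone in $L$.
\end{lemma}

\begin{proof}
We may assume $\Phi\ne0$. Let $Y$ be the irreducible projective variety defined by $C$, and $e=\dim Y$. Among the variables choose $r-e$ forming a transcendence basis of the rational function field over $\FF(Y)$. Together with $\Phi$ they define a dominant rational map to $Y\times\FF^{r-e}$. So after fixing general values of these variables, $\Phi$ still dominates $Y$ as a function of the other $e$.

If $e\le1$, then $C$ lies in the span of $e+1$ vectors and is thus a subspace. If $e=2$, the restricted map has the form $p_0+s_1p_1+s_2p_2+s_1s_2p_3$. Then $C$ is a subspace if the $p_j$ are linearly dependent, and a quadric cone in their span otherwise. Finally, if $e\ge3$ and $\dim L\le4$, then $C=L$ by dimension.
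\end{proof}

\section{Harmonic Values}\label{sec3}

In this section we show that a multilinear polynomial with only harmonic values is an identity or a central polynomial.

\subsection{A congruence for characters}
For a finite dimensional space $Y$ on which $z$ acts as an involution, with eigenspaces $Y_\pm$, define the integer
$$
\chi(Y)=\dim Y_+-\dim Y_-.
$$
It is additive in exact sequences. Observe that $z$ and $i1$ belong to $\SL_4(\FF)$.

\begin{lemma}\label{Lchar}
Let $Y$ be a finite dimensional rational $\SL_4(\FF)$-module on which $i1$ acts as $-1$. Then $\chi(Y)$ is even and
$$
\chi(Y)\equiv-3\dim Y\pmod{16}.
$$
\end{lemma}

\begin{proof}
The weights of $Y$ are elements $\lambda=(\lambda_0,\ldots,\lambda_3)$ of $\ZZ^4/\ZZ(1,1,1,1)$ with $\sum_j\lambda_j\equiv2\pmod4$, and their multiplicities are invariant under $S_4$. Either all the $\lambda_j$ have the same parity, or parity splits the indices into two pairs. Let $b$ be the total multiplicity of the weights of the first kind. The three splittings are permuted transitively by $S_4$, so they have the same total multiplicity $a$. Since $z$ acts in weight $\lambda$ by $(-1)^{\lambda_1+\lambda_3}$,
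$$
\dim Y=b+3a,\qquad\chi(Y)=b-a.
$$

The normal subgroup of order $4$ in $S_4$ preserves each of these four sets of weights. A weight fixed by a double transposition is, up to order, $(k,k,l,l)$ with $k+l$ odd. Such a weight is not of the first kind and is not fixed by the whole subgroup. Hence $4\mid b$ and $2\mid a$. Therefore $\chi(Y)$ is even and $\chi(Y)+3\dim Y=4b+8a$ is divisible by $16$.
\end{proof}

\subsection{The exceptional case does not occur}
Let $U=\bigwedge^2V$. For $a\in\rsl_4(\FF)$ define an endomorphism $\rho(a)$ of $U$ by
$$
\rho(a)(v\wedge v')=av\wedge v'+v\wedge av'.
$$
Its eigenvalues are the six sums of pairs of eigenvalues of $a$. It is skew-adjoint for the nondegenerate symmetric pairing $U\times U\to\bigwedge^4V$, so its rank is even. Consequently $\rho(a)$ has rank at most $4$ if $a$ is harmonic.

The space $U_+$ is spanned by $v_0\wedge v_2$ and $v_1\wedge v_3$. The map $\rho(u)$ is diagonal with kernel $U_+$. As $w$ is similar to $u$, the map $\rho(w)$ also has rank $4$. It sends $U_\pm$ into $U_\mp$ and $\dim U_+=2$, so its image contains $U_+$. Thus
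\begin{equation}\label{ecoker}
\chi(\coker\rho(u))=2,\qquad\chi(\coker\rho(w))=-2.
\end{equation}

\begin{theorem}\label{Tharm}
If a multilinear polynomial $f$ has a nonscalar value on $M_4(\FF)$, then it has a value which is not harmonic.
\end{theorem}

\begin{proof}
Suppose that all values of $f$ are harmonic. For $\eps\in\{\pm1\}^n$ let $\cP_\eps$ be the $z$-cell of all tuples $x$ with $zx_jz=\eps_jx_j$. We divide the proof into three parts.

(a) We first construct a polynomial $p=\sum_\alpha a_\alpha s^\alpha\in\ZZ[s_1,\ldots,s_n]$ such that
\begin{equation}\label{ep1}
\text{all $a_\alpha$ are even},\qquad p(1,\ldots,1)\equiv-6\pmod{16},
\end{equation}
and
\begin{equation}\label{ep2}
\eps_1\cdots\eps_n\,p(\eps)=2\quad\text{whenever $f(\cP_\eps)$ contains $u$ or $w$.}
\end{equation}

Let $R$ be the ring of polynomial functions on $\A^n$, graded by $\ZZ^n$. We view $U\otimes R$ as the module of polynomial maps $\varphi:\A^n\to U$, on which $\SL_4(\FF)$ acts by $(g\varphi)(x)=g\,\varphi(g^{-1}xg)$. Multiplication by $\rho(f(x)^\circ)$ is an equivariant endomorphism of $U\otimes R$, homogeneous of degree $(1,\ldots,1)$. Let $M$ be its cokernel and put
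$$
T_k=\Tor_k^R(M,\FF)=\bigoplus_\alpha T_{k,\alpha},
$$
where $\FF$ is the residue field at the origin. These spaces are finite dimensional and vanish for large $k$, by Hilbert's syzygy theorem; see \cite[Chapter 19]{Eis}. Computing them by the Koszul complex, we see that each $T_{k,\alpha}$ is a rational $\SL_4(\FF)$-module. The element $i1$ acts trivially on $\A$ and as $-1$ on $U$, hence as $-1$ on $T_{k,\alpha}$. Define
$$
a_\alpha=\sum_k(-1)^k\chi(T_{k,\alpha}).
$$

Since $\Char(\FF)\ne2$, we can choose $z$-invariant graded spaces of minimal generators at every step of a minimal free resolution of $M$. This gives a $z$-equivariant graded resolution
\begin{equation}\label{eres}
0\to T_l\otimes R\to\cdots\to T_0\otimes R\to M\to0.
\end{equation}

Let $y\in\cP_\eps$ satisfy $f(y)\in\{u,w\}$. The rank of $\rho(f(x)^\circ)$ is at most $4$ everywhere and equals $4$ at $y$. Hence $M$ is locally free of rank $2$ near $y$. So \eqref{eres} stays exact when evaluated at $y$, and becomes
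\begin{equation}\label{efib}
0\to T_l\to\cdots\to T_0\to\coker\rho(f(y))\to0.
\end{equation}
Let $\theta$ be the involution of $R$ and of the complex \eqref{eres} acting in degree $\alpha$ as $\eps^\alpha z$. On $R$ it is induced by the map $x\mapsto(\eps_1zx_1z,\ldots,\eps_nzx_nz)$, which fixes $y$. Therefore $\theta$ acts on \eqref{efib}. On $T_{k,\alpha}$ it acts as $\eps^\alpha z$. On the last term, which is a quotient of the degree zero part $U$, it acts as $z$. Counting the dimensions of the eigenspaces of $\theta$, we get
$$
\sum_k(-1)^k\dim T_k=2,\qquad p(\eps)=\chi\bigl(\coker\rho(f(y))\bigr).
$$

The product $\eps_1\cdots\eps_n$ is $1$ if $f(y)=u$ and $-1$ if $f(y)=w$. Thus \eqref{ep2} follows from \eqref{ecoker}. Points $y$ as above exist, as we show in (b), so \eqref{ep1} follows from Lemma \ref{Lchar}.

(b) Next we find many $\eps$ to which \eqref{ep2} applies. Since $f$ is multilinear and has a nonscalar value, there is a tuple $x\in\E^n$ such that $f(x)$ is a nonzero multiple of some $e\in\E\setminus\{1\}$. For $g\in\E$ define $\eps(g)\in\{\pm1\}^n$ by
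$$
gx_jg^{-1}=\eps_j(g)x_j.
$$
Regarding $\E$ modulo scalars as the group $(\ZZ/2)^4$, each $\eps_j$ is a character of $\E$.

Let $g\in\E\setminus\{1,e\}$ and choose $h$ with $hgh^{-1}=z$. Then $hxh^{-1}\in\cP_{\eps(g)}$, and the value of $f$ at this tuple is a nonzero multiple of $heh^{-1}$. If $e$ anticommutes with $g$, this matrix lies in $\cN$. If $e$ commutes with $g$, it lies in $\cS$, because $\tr(e)=\tr(eg)=0$. In either case Lemma \ref{Lprop} shows that $f(\cP_{\eps(g)})$ contains $u$ or $w$.

(c) Choose a subgroup $\E_0$ of $\E$ of order $8$ with $e\notin\E_0$, and consider
$$
\Sigma=\sum_{g\in\E_0}\eps_1(g)\cdots\eps_n(g)\,p(\eps(g)).
$$
The summand is a linear combination of characters of $\E_0$ with the even coefficients $a_\alpha$. The sum of a character over $\E_0$ is $0$ or $8$. Hence $\Sigma\equiv0\pmod{16}$.

On the other hand, each of the seven elements $g\ne1$ contributes $2$ by (b) and \eqref{ep2}. So \eqref{ep1} gives $\Sigma\equiv-6+14=8\pmod{16}$, a contradiction.
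\end{proof}

\begin{remark}
Multilinearity cannot be weakened to homogeneity. There is a homogeneous polynomial which is not central on $M_4(\FF)$ but whose square is \cite[Proposition 3.2.24]{Rowen}, and its values are harmonic. In our proof the essential use of multilinearity is in part (b), where a value obtained from the basis $\E$ is exchanged, within the same cell, for one obtained from $\B$.
\end{remark}

\section{Density Theorems}\label{sec4}

\subsection{Matrices of size four}
Put $\Omega=\ov{\pi(f(\A))}$. This is an irreducible subvariety of $\FF^4$. Theorem \ref{Tharm} provides a point of $\Omega$ outside the hyperplane $\{c_3=0\}$. We now show that $\Omega$ contains as much of this hyperplane as the trace permits. Part (b) of the next proof follows the argument with permuted diagonal values in \cite{KMR3}.

\begin{proposition}\label{Ptrace}
If $f$ has a nonscalar value and a value with nonzero trace on $\A$, then $\Omega\supseteq\{c_3=0\}$.
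\end{proposition}

\begin{proof}
Assume the contrary. Then $\Omega$ does not contain $\{t=0\}$ either, since otherwise irreducibility would give $\Omega=\FF^4$.

(a) Let $\cP$ be a diagonal $u$-cell. By Lemma \ref{Lbasis}, $\Span f(\cP)$ has a basis $\{u^k\mid k\in I\}$ contained in $f(\cP)$, for some $I=I(\cP)\subseteq\{0,1,2,3\}$. We claim that $|I|\le2$ and $I\ne\{0,2\}$.

For $a=\sum_ky_ku^k$ one computes
\begin{equation}\label{ecoef}
t(a)=y_0,\qquad c_2(a)=-2(2y_1y_3+y_2^2),\qquad c_3(a)=4y_2(y_1^2+y_3^2).
\end{equation}
Suppose $\{0,2\}\subseteq I$. Then $\ov{f(\cP)}$ contains the plane $\FF1+\FF z$. Indeed, by Lemma \ref{Lsmall} the only case to check is that $\ov{f(\cP)}$ is an irreducible quadric cone in $\D$. Its equation has no square terms, as it vanishes at all $u^k$, and it is an eigenvector for conjugation by $w$. Being irreducible, it is a combination of $y_0y_1$ and $y_2y_3$, or of $y_0y_3$ and $y_1y_2$. In both cases it vanishes when $y_1=y_3=0$.

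Now \eqref{ecoef} and Lemma \ref{Ldet} give $\Omega\supseteq\{c_3=0\}$, against our assumption. If $I=\{0,1,3\}$, then Lemmas \ref{Lsmall} and \ref{Ldet} give the same inclusion. If $I=\{1,2,3\}$, then Lemma \ref{Lsmall} gives $\Omega\supseteq\{t=0\}$. This proves the claim.

(b) We show that $I(\cP)$ is one of $\emptyset$, $\{0\}$, $\{2\}$, $\{1,3\}$. The space $\Span f(\cP)$ is spanned by values at tuples of matrix units. Write such a value as
$$
a=y_01+m_1z_1+m_2z_2+m_3z_3,
$$
where $z_1=\diag(1,1,-1,-1)$, $z_2=z$ and $z_3=\diag(1,-1,-1,1)$. In the coordinates of (a) we have $y_2=m_2$ and $2y_1y_3=m_1^2+m_3^2$. Conjugating by permutation matrices we can permute the $m_j$ arbitrarily, and the resulting matrix is again a value on a diagonal $u$-cell.

If at least two of the $m_j$ are nonzero, we can arrange that $m_2\ne0$ and $m_1^2+m_3^2\ne0$. This is clear if exactly two are nonzero. If all three are, the three sums $m_j^2+m_k^2$ cannot all vanish. But then $y_1y_2y_3\ne0$, contradicting (a). If exactly one $m_j$ is nonzero, we can arrange that it is $m_2$, and (a) gives $y_0=0$.

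So $a$ is a multiple of $1$, $z_1$, $z_2$ or $z_3$. In particular $1\in I$ if and only if $3\in I$. Together with (a) this gives the list.

(c) Let $\Pi$ be the projection onto $\cS\oplus\cN$ in \eqref{edec}. Since $f$ has a nonscalar value, it has a nondiagonal one, so $\Pi f\ne0$. Among all pairs of $z$-cells $\cP,\cQ$ with $\tr f(\cP)\ne0$ and $\Pi f(\cQ)\ne0$, choose one at minimal distance, and put
$$
\W=(\cP_1+\cQ_1)\times\cdots\times(\cP_n+\cQ_n).
$$
By minimality, $\Pi f$ vanishes on every $z$-cell in $\W$ except $\cQ$. Hence $\Pi f(\W)$ is contained in $\cN$ or in $\cS$.

Suppose that $\Pi f(\W)\subseteq\cN$. All matrices in $\FF1+\FF z+\cN$ are harmonic, because
$$
\det\begin{bmatrix}(\lambda-\tau)1&-B\\-C&(\lambda+\tau)1\end{bmatrix}=\det\bigl((\lambda^2-\tau^2)1-BC\bigr)
$$
for $B,C\in M_2(\FF)$, and this is even in $\lambda$. So $\ov{\pi(f(\W))}$ is an irreducible subset of $\{c_3=0\}$. It contains $\{t=c_3=0\}$ by Lemma \ref{Lplane} applied to $\cQ$, and it contains a point with $t\ne0$. It therefore equals $\{c_3=0\}$, a contradiction.

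(d) Thus $\Pi f(\W)\subseteq\cS$, and so $f(\W)\subseteq\D+\D w^2$. Each factor of $\W$ is a sum of eigenspaces of conjugation by $u$. Choose $u$-cells $\cP',\cQ'\subseteq\W$ with $\tr f(\cP')\ne0$ and $\Pi f(\cQ')\ne0$, again at minimal distance.

By (b) we have $f(\cP')\subseteq\FF1$, and either $f(\cQ')\subseteq\D w^2$ or $\Span f(\cQ')=\FF u+\FF u^3$. The last space consists of all matrices $\diag(\alpha,\beta,-\alpha,-\beta)$. So Lemma \ref{Lplane} or Lemma \ref{Lsmall} shows that
\begin{equation}\label{eQ}
\ov{\pi(f(\cQ'))}=\{t=c_3=0\}.
\end{equation}

Let $J$ be the set of positions in which $\cP'$ and $\cQ'$ differ; it is not empty. For every $y$ in a dense open subset of $\cQ'$ there is an $x\in\cP'$ which agrees with $y$ outside $J$ and satisfies $f(x)=1$. Replace $x_j$ by $x_j+s_jy_j$ for $j\in J$. By minimality, both $\tr f$ and $\Pi f$ vanish on the cells strictly between $\cP'$ and $\cQ'$. The resulting value of $f$ is therefore
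$$
1+\tau(s)z+\Bigl(\prod_{j\in J}s_j\Bigr)f(y),
$$
where $\tau$ is a combination of products of the $s_j$ over proper nonempty subsets of $J$. These values span a space of dimension at most $3$ which contains $1$ and $f(y)$. By Lemma \ref{Lsmall},
$$
\FF1+\FF f(y)\subseteq\ov{f(\A)}.
$$
Together with \eqref{eQ} this yields $\Omega\supseteq\{c_3=0\}$, the final contradiction.
\end{proof}

\begin{theorem}\label{T4}
If a multilinear polynomial $f$ has a nonscalar value on $M_4(\FF)$, then $f(M_4(\FF))$ is dense in $\rsl_4(\FF)$ or in $M_4(\FF)$.
\end{theorem}

\begin{proof}
Let $L=\rsl_4(\FF)$ if all values of $f$ have trace zero, and $L=\A$ otherwise. Then $\Omega$ contains the hyperplane $c_3=0$ of the vector space $\pi(L)$. For $L=\A$ this is Proposition \ref{Ptrace}. For $L=\rsl_4(\FF)$ the values span $L$, which is irreducible under conjugation. So $f$ has a nonzero value in $\cN$ on some $z$-cell, and Lemma \ref{Lplane} applies.

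By Theorem \ref{Tharm}, the irreducible variety $\Omega$ is larger than this hyperplane. Hence $\Omega=\pi(L)$. The constructible set $\pi(f(\A))$ thus contains a nonempty open subset $O$ of $\pi(L)$, which we may take to correspond to matrices with four distinct eigenvalues. Each fibre of $\pi$ over $O$ is a single similarity class. Therefore $f(\A)$ contains the nonempty open subset $\pi^{-1}(O)$ of $L$.
\end{proof}

\subsection{Larger matrices}
The observation that density passes from one size to the next is due to \v Spenko \cite[Lemma 5.3]{Spe}. We include a proof of the form we need. It uses two classical facts. First, a multilinear conjugation invariant function of several matrices is a linear combination of products of traces of words \cite{DP}. Second, generic matrices and the traces of their words lie in a division algebra, by Amitsur's theorem \cite[Theorem 3.2.6]{Rowen}. Hence a polynomial with traces that has a nonzero value on $M_d(\FF)$ has an invertible one.

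\begin{lemma}\label{Lup}
Let $d\ge5$. If $\ov{f(M_{d-1}(\FF))}\supseteq\rsl_{d-1}(\FF)$, then $\ov{f(M_d(\FF))}\supseteq\rsl_d(\FF)$.
\end{lemma}

\begin{proof}
Embed $M_{d-1}(\FF)$ in $M_d(\FF)$ as a corner. If $\tr f\ne0$ on this corner, then $f(M_{d-1}(\FF))$ is dense in it by irreducibility. Conjugating, we see that $\ov{f(M_d(\FF))}$ contains all singular matrices. It is irreducible and also contains an invertible matrix, so it equals $M_d(\FF)$.

Now let $\tr f=0$ on the corner. Let $Y$ be an irreducible component of the zero set of $\tr f$ in $M_d(\FF)^n$ which contains $M_{d-1}(\FF)^n$. It is invariant under conjugation. The irreducible set $\ov{f(Y)}\subseteq\rsl_d(\FF)$ contains all trace zero matrices having $0$ as a simple eigenvalue, and these form a subset of codimension one. It therefore suffices to find an invertible matrix in $f(Y)$. If $Y=M_d(\FF)^n$, this is Amitsur's theorem.

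Otherwise $Y$ is defined by an irreducible factor $q$ of $\tr f$. This factor is conjugation invariant and multilinear in some of the variables, among them $X_1$, say. Substitute
$$
q(X_0,X_2,\ldots,X_n)\,X_1-q(X_1,X_2,\ldots,X_n)\,X_0
$$
for $X_1$. This defines a map $M_d(\FF)^{n+1}\to Y$. Its image contains every point of $Y$ at which the linear form $q(\,\cdot\,,x_2,\ldots,x_n)$ is nonzero. These points are dense in $Y$, since $q$ divides no nonzero coefficient of that form. Composing with $f$, we get a polynomial with traces that has a nonzero value, and hence an invertible one.
\end{proof}

\subsection{Central simple algebras}
We now drop the assumption that $\FF$ is algebraically closed. A subset of a finite dimensional vector space is Zariski dense if no nonzero polynomial function vanishes on it.

\begin{theorem}\label{Tmain}
Let $\FF$ be an infinite field with $\Char(\FF)\ne2$, let $f$ be a multilinear polynomial over $\FF$, and let $\A$ be a central simple $\FF$-algebra of degree $d$.
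\begin{enumerate}[\rm (a)]
\item If $d=4$, then $f(\A)$ is Zariski dense in $\Span f(\A)$.
\item If $d\ge4$ and $f$ is neither an identity nor a central polynomial of $M_4(\FF)$, then $f(\A)$ is Zariski dense in $[\A,\A]$ or in $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbb K$ be the algebraic closure of $\FF$. Since $\FF$ is infinite, $\A^n$ is dense in $(\A\otimes\mathbb K)^n\cong M_d(\mathbb K)^n$. So $f(\A)$ and $f(M_d(\mathbb K))$ have the same closure, and we may assume that $\FF=\mathbb K$ and $\A=M_d(\FF)$.

Under the hypothesis of (b), Theorem \ref{T4} and Lemma \ref{Lup} show that the irreducible set $\ov{f(\A)}$ contains the hyperplane $[\A,\A]=\rsl_d(\FF)$. This proves (b). Part (a) follows, since the image of a multilinear identity or central polynomial is $0$ or $\FF1$.
\end{proof}

Recall that two polynomials are {\em cyclically equivalent} if their difference is a sum of commutators. In characteristic $0$, the values of $f$ on a noncommutative central simple algebra $\A$ lie in $[\A,\A]$ if and only if $f$ is cyclically equivalent to an identity of $\A$ \cite[Section 4]{BK}. Combining this with Theorem \ref{Tmain}, we obtain the classification announced in the introduction.

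\begin{corollary}\label{Cclasses}
Let $\Char(\FF)=0$, let $\A$ be a central simple $\FF$-algebra of degree $4$, and let $f$ be multilinear. Then the Zariski closure of $f(\A)$ is
\begin{enumerate}[\rm (i)]
\item $0$, if $f$ is an identity of $\A$;
\item $\FF1$, if $f$ is a central polynomial of $\A$;
\item $[\A,\A]$, if $f$ is cyclically equivalent to an identity of $\A$ without being one;
\item $\A$, in all other cases.
\end{enumerate}
\end{corollary}

\end{document}
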